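# Optimal Guarantees for Online Pandora's Boxes and Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esfandiari, Hajiaghayi, Lucier and Mitzenmacher proved a 1/2 guarantee for the multi-armed online Pandora's box problem. We raise it to the Hill–Kertz constant 0.7454…, which is optimal. They also asked about time-varying distributions and matroid constraints on the opened boxes. We prove the optimal guarantee of 1/2 for arbitrary independent boxes in adversarial order, with any matroid on the opened boxes and any matroid on the kept prizes.

## 1. Results and previous work

Box $i$ has a prize $v_i\ge0$ and an opening cost $c_i\ge0$. The pairs $(v_i,c_i)$ are independent and integrable, have known distributions, and are revealed on opening. Utility is the total prize kept minus the total cost paid.

An *online* policy decides whether to open each box when it arrives, and then irrevocably whether to keep its prize. The benchmark OPT is the best expected utility of a policy that opens boxes adaptively in any order and chooses its prizes at the end. Both obey the same constraints. The constraints are known in advance; we do not treat the random box types also allowed in [EHLM].

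In the **multi-armed problem** there are $m$ arms and $J$ rounds. Each round offers one box of each arm, and the boxes of an arm are identically distributed. At most one box is opened per round, and at most one prize is kept per arm. Define $\beta=0.7454\ldots$ by
$$\int_0^1\frac{dr}{1/\beta-1+r-r\ln r}=1.\tag{1}$$

**Theorem 1.** For all $m$ and $J$, the multi-armed problem has an online policy with expected utility at least $\beta\cdot\mathrm{OPT}$. No larger constant holds for all instances.

**Theorem 2.** Suppose the opened boxes must be independent in a matroid $\mathcal M_{\rm out}$, and the kept boxes in a matroid $\mathcal M_{\rm in}$. There is an online policy with expected utility at least $\mathrm{OPT}/2$, even if an adversary chooses each arrival after seeing the past. The constant $1/2$ is optimal.

**Previous work on Theorem 1.** The best earlier guarantee I know of for general $m$ is the $1/2$ of [EHLM]. For one arm and zero costs, the problem is the i.i.d. prophet inequality. There, no constant above $\beta$ holds for all $J$ [HK, K], and $\beta$ is achievable [CFHOV]. This gives the optimality claim. The new content is that any number of different arms can share the rounds with no further loss.

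**Previous work on Theorem 2.** The ratio $1/2$ is already optimal for one prize with zero costs. It was known to be achievable in these cases:

- there is no opening constraint [KW, EHLM];
- the instance is the identically distributed multi-armed problem [EHLM];
- one box may be opened from each arriving group, and the keeping matroid is on the groups [BLW];
- the algorithm chooses the order, in the stochastic probing model [ASW].

For two general matroids in adversarial order, combining the adaptivity gap of [AN] with [KW] gives $(1-1/e)/2\approx0.316$. The recent prophet inequalities for the related problem of a two-matroid intersection have ratio $1/3$ [KP, MNV]. Theorem 2 answers both multi-armed questions in the conclusion of [EHLM].

The proofs are self-contained apart from standard facts. Theorem 1 uses numerical upper bounds on seventeen explicit one-dimensional integrals, tabulated in Section 4. I make no claim about bit complexity.

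## 2. Removing the costs

We use the amortization of Kleinberg, Waggoner and Weyl [KWW]. For a box, define
$$\sigma=\inf\{s\ge0:\mathbb E(v-s)^+\le\mathbb Ec\},\qquad \kappa=\min(v,\sigma),$$
$$z(u)=\Pr(\kappa>u),\qquad R(q)=\int_0^\infty\min(q,z(u))\,du.$$
Then $\mathbb E(v-\kappa)\le\mathbb Ec$, with equality if $\sigma>0$.

Let $O\ge K$ be the indicators that a policy opens and keeps the box. Since $O$ is independent of $(v,c)$,
$$\mathbb E[Kv-Oc]\le\mathbb E[K\kappa]+\mathbb E[O]\,\big(\mathbb E(v-\kappa)-\mathbb Ec\big)\le\mathbb E[K\kappa].\tag{2}$$
Equality holds if $\sigma>0$ and an opened box is always kept when $v>\sigma$. Boxes with $\sigma=0$ contribute nothing to this upper bound, and we ignore them.

Put $\pi=\Pr(v>\sigma)$. For $q\in[0,1]$, a **$q$-trial** is the following procedure.

- If $q\ge\pi$, open the box and keep it when $v$ is in its top $q$-quantile, breaking ties at random.
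- If $q<\pi$, open the box with probability $q/\pi$ and keep it when $v>\sigma$.

A $q$-trial keeps the prize with probability $q$. By the equality case of (2), its expected utility is $R(q)$.

## 3. The multi-armed problem

### 3.1 An upper bound on OPT

Suppose the optimal policy opens $f_tJ$ boxes of arm $t$ in expectation. Call $f_t$ the arm's *share*. Then $\sum_tf_t\le1$, and we discard arms of share zero. Put
$$p_t(z)=\min\{f_tJz,\;1-(1-z)^J\},\qquad \rho_t=\frac1{f_tJ}\int_0^\infty p_t(z_t(u))\,du.$$
The probability that some opened box of arm $t$ has $\kappa>u$ is at most $p_t(z_t(u))$. The first term of the minimum is a union bound, and the second holds because the arm has only $J$ boxes. By (2),
$$\mathrm{OPT}\le J\sum_t\rho_tf_t.\tag{3}$$

Our policy performs at most one trial per round. Call a rule for arm $t$ *efficient* if it keeps at most one prize and its expected utility is at least $\rho_t$ times its expected number of trials.

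The **static rule** repeats $q$-trials with $q=\min(1,1/(f_tJ))$ until it keeps a prize or time runs out. It is efficient because $\min(q,z)\ge p_t(z)/(f_tJ)$.

It remains to use enough of the rounds. Static rules can finish too early when one share is large, so we construct a better rule for that arm.

### 3.2 A family of Kertz integrals

For $f\in(0,1]$, define $\zeta_f\ge0$ by $(1-e^{-\zeta_f})/\zeta_f=f$, with $\zeta_1=0$. Note that $e^{-\zeta_f}\le f$. For $0<r\le f$, put
$$Q_f(r)=\max(\zeta_f,-\ln r),\qquad\eta_f(r)=\int_0^rQ_f.$$
Direct integration gives
$$\int_0^f\min(w,Q_f(r))\,dr=\min(fw,1-e^{-w})\quad(w\ge0),\qquad \eta_f(f)=1.\tag{4}$$
Define
$$\ell_f(\theta)=\int_0^f\frac{\theta\,dr}{1-\theta+\theta\eta_f(r)}\qquad(0\le\theta<1).$$
This is a convex increasing bijection onto $[0,\infty)$, with $\ell_f'(0)=f$. Equation (1) says that $\ell_1(\beta)=1$.

Let $\theta_f=\ell_f^{-1}$. Set $h_f(y)=f\theta_f(y)$ for $y\ge0$, and $h_f(y)=y$ for $y<0$. Then $h_f$ is increasing and concave, with slope at most $1$.

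**Lemma 3.** If $f\le g$, then
$$\ell_f(\theta)\le\ell_g(\theta)-(g-f)\theta\qquad\text{and}\qquad \ell_g(\theta)\le(g/f)\,\ell_f(\theta).$$

*Proof.* Since $\zeta_f\ge\zeta_g$, we have $\eta_f\ge\eta_g$ on $(0,f]$. The integrand of $\ell_g$ is at least $\theta$ on $(f,g]$. This proves the first inequality.

Since $Q_f$ is nonincreasing, $\eta_f(r)=\min_{w\ge0}\{rw+\int_0^f(Q_f-w)^+\}$. By (4),
$$\eta_f(fu)=\min_{s\ge0}\big\{us+\max(1-s,e^{-s/f})\big\},$$
which is nondecreasing in $f$. Substituting $r=fu$ shows that $\ell_f/f$ is nonincreasing in $f$. ∎

### 3.3 The dynamic rule

The next rule draws its acceptance probabilities from consecutive intervals, an idea from [CFHOV].

**Lemma 4.** Consider an arm of share $f$ and an integer $0\le n\le J$. There is an efficient rule whose number of trials $B$ satisfies $B\le n$ and
$$\mathbb E\min(B,k)\ge Jh_f(k/J)\qquad(k=0,\dots,n).$$

*Proof.* Assume $n\ge1$, drop the arm index, and put $a=fJ$. The function $p/a$ is concave and nondecreasing on $[0,1]$, vanishes at $0$, and has slope $1$ there. Hence
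$$p(z)/a=\int_0^1\min(z,q(u))\,du$$
for some nonincreasing $q:[0,1]\to[0,1]$. Consequently $\int_0^1R(q(u))\,du=\rho$ and $\int_0^1q\le1/a$.

*Construction.* For a parameter $0<M<a$, define
$$C(s)=\int_s^Mq(r/M)\,dr<1,\qquad s_0=M,\qquad s_{j+1}=\big(s_j-1+C(s_j)\big)^+.$$
At step $j=0,1,\dots$, stop if a prize has been kept or $s_j=0$. Otherwise draw $r$ uniformly from $[s_j-1+C(s_j),\,s_j]$. Perform a $q(r/M)$-trial if $r>0$, and stop if $r\le0$.

By induction, as long as $s_j>0$, step $j$ is reached with probability $1-C(s_j)$. This equals the length of its interval. Therefore
$$\mathbb E\min(B,k)=\mu_k:=M-s_k.$$
Moreover $\mathbb EB=M$, and the expected utility is $\int_0^MR(q(r/M))\,dr=M\rho$. So the rule is efficient.

The recursion can be written as
$$\mu_{j+1}=\min\Big\{M,\;\mu_j+1-\int_0^{\mu_j}q(1-x/M)\,dx\Big\}.$$
The right side is nondecreasing in both $\mu_j$ and $M$, so $\mu_k$ is nondecreasing in $M$. Taking $M=Jh_f(n/J)$ therefore proves the lemma, given the following claim.

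*Claim: if $k\ge1$ and $M=Jh_f(k/J)$, then $s_k=0$.*

Put $\theta=\theta_f(k/J)$, so that $M=\theta a$. Since $\theta p(z)=\int_0^M\min(z,q(r/M))\,dr$,
$$C(s)=\max_{0\le z\le1}\{\theta p(z)-zs\},\tag{5}$$
with the maximum attained at $z=q(s/M)$.

Consider an auxiliary unit-intensity Poisson process of points (time, mark) in $[0,\infty)^2$. Let $r$ decrease from $f$ to $0$ at speed $(1-\theta+\theta\eta_f(r))/\theta$. This takes time $\ell_f(\theta)=k/J$. During this time, select the first point whose mark is at most the current value of $Q_f(r)$.

The probability that nothing has yet been selected is $1-\theta+\theta\eta_f(r)$, because both quantities start at $1$ and solve $S'=-Q_fS$. By (4), a point with mark at most $w$ is selected with probability $\theta\min(fw,1-e^{-w})$.

Let $S_j$ be the probability of no selection by time $j/J$, and put $\tilde s_j=\sum_{i=j}^{k-1}S_i$. Given $z<1$, take $w=-J\ln(1-z)\ge Jz$. Each time interval of length $1/J$ contains a point with mark at most $w$ with probability $z$, independently of the past. Hence
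$$\theta p(z)\le\theta\min(fw,1-e^{-w})\le1-S_j+z\tilde s_j.\tag{6}$$
The outer inequality extends to $z=1$ by continuity.

Taking $j=0$ and $z\downarrow0$ gives $s_0=\theta a\le\tilde s_0$. If $s_j\le\tilde s_j$ and $j<k$, then (5) and (6) give
$$s_j-1+C(s_j)=\max_z\{(1-z)s_j+\theta p(z)-1\}\le\tilde s_j-S_j=\tilde s_{j+1}.$$
By induction, $s_k\le\tilde s_k=0$. ∎

### 3.4 The policy

If the largest share exceeds $0.45$, call one arm with that share the *leader*. Process the arms one at a time in nonincreasing order of $\rho_t$. The leader uses Lemma 4, with $n$ the number of rounds remaining. Every other arm uses its static rule.

Put $\varphi_0(x)=\min(1,x)$, and $\varphi_f(x)=x+h_f(1-x)$ for $f>0$. These functions are concave and nondecreasing. Below, $\xi,\xi',\xi_t$ are independent exponentials of mean one. We prove the following in Section 4.

**Lemma 5.** Let $X=\sum_tb_t\xi_t$ with all $b_t\ge0$, and let $b=\sum_tb_t$. Then
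$$\mathbb E\varphi_f(X)\ge\beta(f+b)$$
in each of these cases:

- (a) $f=0$ and $b\le0.55$;
- (b) $f=0$, $b\le1$, and all $b_t\le0.45$;
- (c) $f>0.45$, $f+b\le1$, and all $b_t\le f$.

**Proof of Theorem 1.** Number the arms so that $\rho_1\ge\dots\ge\rho_m\ge\rho_{m+1}:=0$. Let $B_t$ be the number of trials on arm $t$. We first show that every prefix $T$ of this order satisfies
$$\sum_{t\in T}\mathbb EB_t\ge\beta J\sum_{t\in T}f_t.\tag{7}$$

For a static arm, let $N_t$ be the number of trials it would perform with no deadline. These are independent geometric variables. Let $N$ be their sum over the static arms in $T$.

If $T$ contains no leader, set $f=0$. Then $T$ uses $\min(J,N)=J\varphi_0(N/J)$ rounds.

Otherwise let $f$ be the leader's share and $B$ its number of trials. Then $T$ uses
$$\min(J,N+B)=\min(J,N)+\min\big(B,(J-N)^+\big)$$
rounds. The leader's horizon is at least $(J-N)^+$. By Lemma 4, the conditional expectation of this quantity, given the $N_t$, is at least $J\varphi_f(N/J)$.

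We can couple $\xi_t$ with $N_t$, independently across arms, so that $\mathbb E[f_t\xi_t\mid N_t]\le N_t/J$. If $f_tJ\ge1$, use the fact that a sum of $N_t$ standard exponentials is exponential with mean $f_tJ$. If $f_tJ<1$, then $N_t=1$ and the inequality is immediate.

Jensen's inequality now gives $\mathbb E\varphi_f(N/J)\ge\mathbb E\varphi_f(\sum f_t\xi_t)$, where the sum is over the static arms in $T$. Lemma 5 yields (7): use (a) if the leader is outside $T$, (b) if there is no leader, and (c) otherwise.

By efficiency, (7) and (3), the expected utility is at least
$$\sum_t\rho_t\,\mathbb EB_t=\sum_k(\rho_k-\rho_{k+1})\sum_{t\le k}\mathbb EB_t\ge\beta J\sum_t\rho_tf_t\ge\beta\,\mathrm{OPT}.\qquad∎$$

## 4. Proof of Lemma 5

For fixed $f$, the difference $\mathbb E\varphi_f(X)-\beta(f+b)$ is symmetric and concave in $(b_t)$. We may therefore replace $(b_t)$ by any vector that majorizes it. On a line segment, it suffices to check the endpoints. The zero vector satisfies the inequality: for $f>0$, Lemma 3 gives $\ell_f(\beta)\le1$, so $h_f(1)\ge\beta f$.

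### 4.1 Cases (a) and (b)

In case (a), merge all coefficients into one. Then $\mathbb E\min(1,b\xi)=b(1-e^{-1/b})\ge0.83\,b$.

In case (b), the vector is majorized by a point on the polygonal path
$$(0,0,0),\quad(0.45,0,0),\quad(0.45,0.45,0),\quad(0.45,0.45,0.1).$$
Case (a) covers the first two vertices. At the third,
$$\mathbb E\min(1,X)/b=1-\tfrac{19}9e^{-20/9}>0.77.$$
At the fourth,
$$\Pr(X>s)=\big(\tfrac{45}{49}+\tfrac{20}7s\big)e^{-20s/9}+\tfrac4{49}e^{-10s},$$
whose integral over $[0,1]$ exceeds $0.753$.

### 4.2 Four numerical estimates

For $f>0$, the definitions give
$$\mathbb E\varphi_f(X)=\mathbb E\min(1,X)+f\int_0^1\Pr\big(X<1-\ell_f(\theta)\big)\,d\theta.\tag{8}$$

We need the following estimates. Each row specifies a random variable $X$, a function $L$, and a function $g(\theta)\le\Pr(X<1-L(\theta))$. The last two columns are lower bounds.

| Row | $X$ | $L$ | $g$ | $\mathbb E\min(1,X)$ | $\int_0^1\Pr(X<1-L)\,d\theta$ |
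|---|---|---|---|---|---|
| 1 | $0.5\xi$ | $\ell_{1/2}$ | $1-e^{(L-1)/0.5}$ | .4323 | .6287 |
| 2 | $0.4\xi$ | $1.2\,\ell_{1/2}$ | $1-e^{(L-1)/0.4}$ | .3671 | .6315 |
| 3 | $0.4\xi$ | $\ell_1-0.4\theta$ | $1-e^{(L-1)/0.4}$ | .3671 | .6388 |
| 4 | $0.45\xi+0.1\xi'$ | $\ell_{1/2}$ | $1-\frac97e^{(L-1)/0.45}$ | .4873 | .5862 |

Row 4 uses $\Pr(X>s)=\frac97e^{-s/0.45}-\frac27e^{-10s}$. The values of $\mathbb E\min(1,X)$ are elementary.

Each $L$ is convex, so each $g$ is concave, and the trapezoid rule underestimates its integral. The last column follows by applying that rule to the values below and dropping the rest of the nonnegative integral.

| $\theta$ | 0 | .2 | .4 | .5 | .6 | .7 | .75 | .8 | .85 | .9 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\ell_{1/2}\le$ | 0 | .110 | .245 | .327 | .422 | .539 | .608 | .689 | .788 | .914 |
| $\ell_1\le$ | 0 | .212 | .452 | .588 | .739 | .912 | 1.010 | 1.120 | 1.248 | |
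| $g_1\ge$ | .8646 | .8313 | .7790 | .7397 | .6852 | .6022 | .5434 | .4631 | .3455 | .1580 |
| $g_2\ge$ | .9179 | .8858 | .8288 | .7810 | .7088 | .5864 | .4913 | .3514 | .1271 | |
| $g_3\ge$ | .9179 | .8858 | .8296 | .7834 | .7142 | .6014 | .5156 | .3934 | .2054 | |
| $g_4\ge$ | .8606 | .8220 | .7598 | .7118 | .6441 | .5384 | .4619 | .3558 | .1973 | |

The first two lines come from numerical quadrature of
$$\ell_f(\theta)=\int_0^{e^{-\zeta}}\frac{dr}{1/\theta-1+r-r\ln r}-\frac1\zeta\ln\big(1-\theta+\theta(1+\zeta)e^{-\zeta}\big).$$
Here $\zeta=1.593624\ldots$ for $f=1/2$. For $f=1$ we have $\zeta=0$ and the last term is absent. Each nonzero entry is rounded up by more than $2\cdot10^{-4}$. The integrands are decreasing and at most $9$, so a left Riemann sum of mesh $10^{-5}$ suffices to check them. The other four lines follow by substitution.

### 4.3 Case (c) with $f<0.5$

The vector $(b_t)$ is majorized by a point on the path $(0,0),(f,0),(f,1-2f)$. Since $\ell_f\le\ell_{1/2}$, equation (8) and rows 1 and 4 give
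$$\mathbb E\varphi_f(0.5\xi)\ge0.4323+0.6287f,$$
$$\mathbb E\varphi_f(0.45\xi+0.1\xi')\ge0.4873+0.5862f.$$
The first bound exceeds $\beta(f+0.5)$ for $f\le0.5$. By concavity, this covers the vertex $(f,0)$.

For the last vertex, write $(f,1-2f)=\lambda(0.5,0)+(1-\lambda)(0.45,0.1)$ with $\lambda\in[0,1]$. Concavity and the two bounds give
$$\mathbb E\varphi_f(X)\ge0.74665\,\lambda+0.75109\,(1-\lambda)-0.002125\,\lambda(1-\lambda)>0.746>\beta.$$

### 4.4 Case (c) with $0.5\le f\le0.6$

For every $f\ge0.5$, merging and concavity reduce the claim to
$$\mathbb E\varphi_f\big((1-f)\xi\big)\ge\beta.\tag{9}$$

By Lemma 3, $h_f(y)\ge2f\,h_{1/2}(y/(2f))$. The right side is the perspective of a concave function, so it is jointly concave in $(f,y)$. Substituting it into the left side of (9) gives a lower bound that is concave in $f$.

At $f=0.5$, this bound is at least $0.4323+0.5\cdot0.6287>0.746$, by row 1. At $f=0.6$, it is at least $0.3671+0.6\cdot0.6315=0.746$, by row 2. This proves (9) on the interval.

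### 4.5 Case (c) with $f\ge0.6$

At $f=1$, (9) is an equality. Otherwise put $b=1-f\in(0,0.4]$, and define $\Theta$ by
$$\ell_1(\Theta)-b\Theta=(1-b\xi)^+.$$
By Lemma 3, the left side of (9) is at least
$$U(b):=\mathbb E\min(1,b\xi)+f\,\mathbb E\Theta=1-\mathbb E\,\Omega(\Theta),\qquad \Omega(\theta):=\ell_1(\theta)-\theta.$$
Row 3 gives $U(0.4)>0.75$. It therefore suffices to show that $(U(b)-\beta)/b$ is nonincreasing in $b$.

Since $\Omega(\beta)=1-\beta$,
$$U(b)-\beta=\int_0^\beta\Pr(\Theta<\theta)\,d\Omega(\theta)-\int_\beta^1\Pr(\Theta>\theta)\,d\Omega(\theta).$$
Let $G(y)=1-\theta_1'(y)$, which is nonnegative and nondecreasing. Substitute $\ell_1(\theta)=1-bs$ in the first integral and $\ell_1(\theta)=1+bs$ in the second. This gives
$$\frac{U(b)-\beta}b=\int_0^{1/b}G(1-bs)\,e^{-\theta_1(1-bs)}e^{-s}\,ds-\int_0^\infty G(1+bs)\big(1-e^{s-\theta_1(1+bs)}\big)^+ds.$$

The second integral is nondecreasing in $b$. The first is nonincreasing provided $G(y)e^{-\theta_1(y)}$ is nondecreasing on $[0,1]$. In the variable $\theta$, this function is $(1-1/\ell_1')e^{-\theta}$. So it remains to prove
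$$\ell_1''\ge\ell_1'(\ell_1'-1)\quad\text{on }(0,\beta].\tag{10}$$

Let $W=1/(1-\theta+\theta\eta_1(r))$ with $r$ uniform on $(0,1)$. Differentiating under the integral gives $\ell_1'=\mathbb EW^2$ and $\theta\ell_1''=2\,\mathbb E(W^3-W^2)$. Since $\mathbb EW^3\ge(\mathbb EW^2)^{3/2}$,
$$\theta\ell_1''\ge\frac{2\ell_1'(\ell_1'-1)}{1+\sqrt{\ell_1'}}.$$
For $\theta\le\beta$, convexity and the table give $\ell_1'(\theta)\le(\ell_1(0.8)-1)/(0.8-\beta)\le2.4$. Hence $\theta(1+\sqrt{\ell_1'})<2$, and (10) follows. This completes the proof of Lemma 5. ∎

## 5. Two arbitrary matroids

Write $P(\mathcal M)$ for the independent-set polytope of $\mathcal M$, and $w(K)=\sum_{i\in K}w_i$. Theorem 2 follows from a rounding statement.

**Theorem 6.** Let $w\ge0$, $q\in[0,1]^n$ and $x\in P(\mathcal M_{\rm out})$, and suppose $(q_ix_i)_i\in P(\mathcal M_{\rm in})$. Then there are a set $S$ independent in $\mathcal M_{\rm out}$ and a matroid $\mathcal M'$ on $S$ with these properties:

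1. Every independent set of $\mathcal M'$ is independent in $\mathcal M_{\rm in}$.
2. If $A$ contains each $i\in S$ independently with probability $q_i$, then
$$\mathbb E\min\{w(K):K\text{ is a basis of }\mathcal M'|A\}\ge\tfrac12\sum_iw_iq_ix_i.$$

**Proof of Theorem 2.** Suppose the optimal policy opens box $i$ with probability $x_i$ and keeps it with probability $y_i$. Then $x\in P(\mathcal M_{\rm out})$ and $y\in P(\mathcal M_{\rm in})$. Discard boxes with $y_i=0$, and put $q_i=y_i/x_i$ and $w_i=R_i(q_i)/q_i$.

The probability that $i$ is kept and $\kappa_i>u$ is at most $\min(y_i,x_iz_i(u))$. So (2) gives $\mathrm{OPT}\le\sum_iw_iq_ix_i$.

Take $S$ and $\mathcal M'$ from Theorem 6. When $i\in S$ arrives, perform a $q_i$-trial if adding $i$ to the kept set preserves independence in $\mathcal M'$. Skip all other boxes.

Let $A$ be the set of boxes in $S$ whose trials would succeed. In every arrival order, the final kept set $K$ is a basis of $\mathcal M'|A$. Whether $i$ is tried is independent of its own prize, cost and trial coins. Hence the expected utility is
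$$\sum_i\Pr(i\text{ is tried})\,q_iw_i=\mathbb E\,w(K)\ge\mathrm{OPT}/2.\qquad∎$$

To prove Theorem 6, we decompose $\mathcal M_{\rm in}$ into minors with one price each, following Kalantarzadeh and Pashkovich [KP] (see also [MNV]). The new step is to compute the prices from odds instead of probabilities. This makes them convex along the directions of pipage rounding [AS, CCPV], so the outer matroid can be rounded without loss.

**Proof of Theorem 6.** Delete the elements with $w_iq_ix_i=0$. We may assume that all $q_i<1$. For the general case, apply the result to $(1-\delta)q$ and let $\delta\to0$ along a sequence on which $(S,\mathcal M')$ is constant.

As $x$ varies, write
$$y_i=q_ix_i,\qquad o_i=\frac{y_i}{1-y_i}.$$
A *block* is a matroid on a set $B$, with rank function $r$ and $r(B)\ge1$. Its *price* and *surpluses* are
$$\tau=\frac{\sum_{i\in B}o_iw_i}{r(B)+o(B)},\qquad s_i=o_i(w_i-\tau).$$
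Equivalently, $\tau$ is the unique solution of $s(B)=\tau r(B)$. The block is *valid* if $s\ge0$ and $s(U)\le\tau r(U)$ for all $U\subseteq B$.

We maintain a point $x\in P(\mathcal M_{\rm out})$ and disjoint valid blocks covering its support. Every independent set of their direct sum will be independent in $\mathcal M_{\rm in}$. The potential is
$$\Phi=\sum_{\text{blocks}}\tau\,r(B).$$

**Step 1: initially $\Phi\ge\frac12\sum_iw_iy_i$.** Start with $\mathcal M_{\rm in}$, which is now loopless. Choose a nonempty set $B$ whose restriction has the largest price $\tau$. Then
$$\sum_{i\in U}o_i(w_i-\tau)\le\tau r(U)\quad\text{for all }U,\tag{11}$$
with equality at $B$. Taking $U=B-i$ shows that $s_i\ge0$ on $B$, so the block is valid. Taking $U=B+i$ shows that $w_i\le\tau$ for every $i\notin B$ spanned by $B$.

Record the block, contract $B$, delete the resulting loops, and repeat. Let $B_j,r_j,\tau_j$ be the successive sets, ranks and prices. Applying (11) to $B_j\cup B_{j+1}$ gives $\tau_{j+1}\le\tau_j$.

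Let $C_j$ consist of $B_j$ and the loops deleted with it. Since $y\in P(\mathcal M_{\rm in})$, we have $\sum_{j\le k}y(C_j)\le\sum_{j\le k}r_j$ for every $k$. Summation by parts gives $\sum_j\tau_jy(C_j)\le\Phi$. Since $y_i\le o_i$,
$$\sum_iw_iy_i\le\sum_j\tau_jy(C_j)+\sum_js(B_j)\le2\Phi.$$
Now set $x_i=0$ on the deleted loops.

**Step 2: cleaning.** Apply the following operations for as long as possible.

- If a block has price zero, then $x$ vanishes on it. Discard it.
- If $\tau>0$ and $s_i=0$, delete $i$ and set $x_i=0$. The rank is unchanged, since $\tau r(B)=s(B-i)\le\tau r(B-i)$. Hence the price is unchanged.
- If all surpluses in a block are positive and $s(U)=\tau r(U)$ for a nonempty $U\subsetneq B$, split the block into its restriction to $U$ and its contraction by $U$. Both are valid blocks of price $\tau$.

These operations preserve $\Phi$ and all the invariants. Afterwards every surplus is positive, and every constraint for a nonempty proper subset is strict. So the blocks remain valid under small changes to the positive coordinates of $x$.

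**Step 3: rounding.** Suppose $x$ is not integral. Then it lies in the relative interior of a face of $P(\mathcal M_{\rm out})$ of positive dimension. Take an edge direction $d$ of that face. For a matroid polytope, $d$ has the form $e_i$ or $e_i-e_j$.

Consider the maximal interval of $\lambda$ around $0$ on which $x+\lambda d\in P(\mathcal M_{\rm out})$ and all current blocks are valid. It is compact and has $0$ in its interior. We claim that each price is convex on this interval.

Fix a block and put $Z=r(B)+o(B)$ and $\gamma_k=w_k-\tau$. Validity gives $\gamma_k\ge0$ in the interior of the interval. Differentiating in $\lambda$ gives
$$Z\tau'=\sum_ko_k'\gamma_k,\qquad o_k''=\frac{2(o_k')^2}{1+o_k}.$$
Differentiating once more gives
$$Z\tau''=2\sum_k\gamma_k(o_k')^2\Big(\frac1{1+o_k}-\frac1Z\Big)-\frac2Z\sum_{k<l}o_k'o_l'(\gamma_k+\gamma_l).$$
We have $Z\ge1+o_k$, and the form of $d$ gives $o_k'o_l'\le0$ for $k\ne l$. So $\tau''\ge0$, as claimed.

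Thus one endpoint of the interval has potential at least the current $\Phi$. Move there and clean. At an endpoint, either $x$ lies in a face of smaller dimension or a cleaning operation applies.

There are $O(n)$ cleaning operations in total, because blocks never merge. There are at most $n$ moves between consecutive cleanings. So the process ends with $x=\mathbf 1_S$, where $S$ is independent in $\mathcal M_{\rm out}$, and $\Phi$ has not decreased. Let $\mathcal M'$ be the direct sum of the final blocks.

**Step 4: the final potential is a lower bound.** Now $o_i=q_i/(1-q_i)$. Fix a block, and write $A$ for the part of the random set inside it.

Every basis $K$ of $A$ contains each $i\in A$ with $i\notin\operatorname{span}(A-i)$. Since $w_i\ge\tau$ throughout the block,
$$w(K)\ge\tau r(A)+\sum_{i\in B}(w_i-\tau)\,\mathbf 1\{i\in A,\ i\notin\operatorname{span}(A-i)\}.$$
By independence,
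$$\Pr\big(i\in A,\ i\notin\operatorname{span}(A-i)\big)=q_i\Pr\big(i\notin\operatorname{span}(A-i)\big)=o_i\Pr(i\notin\operatorname{span}A).$$
Validity gives $s(\operatorname{span}A)\le\tau r(A)$. Therefore
$$\mathbb E\min_Kw(K)\ge\mathbb E\big[\tau r(A)+s(B)-s(\operatorname{span}A)\big]\ge s(B)=\tau r(B).$$
Summing over the blocks and using Step 1 proves the theorem. ∎
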